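\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}
\newcommand{\go}{G^{(0)}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\gcb}{\Gamma_c(G;\B)}
\newcommand{\gca}{\Gamma_c(G;r^*\A)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Amenable Fell bundles over groupoids]{Amenability and the
approximation property for Fell bundles over groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

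\begin{abstract}
We prove that three conditions on a separable saturated Fell bundle over a
second countable locally compact Hausdorff groupoid with a Haar system are
equivalent: measurewise amenability of the bundle, Exel's approximation
property, and equality of the full and reduced $C^*$-algebras of its maximal
tensor product with every Fell bundle. The groupoid need not be amenable,
\'etale or exact. This extends a theorem of Sims and Williams to nonamenable
groupoids, turns it into a characterization, and answers three questions of
Kranz.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Fell bundle $\B$ over a locally compact groupoid $G$ has a full
$C^*$-algebra and a reduced one. Following Sims and Williams, we call $\B$
\emph{metrically amenable} when the two agree. They proved that every Fell
bundle over a measurewise amenable groupoid is metrically amenable
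\cite[Theorem~1]{SW}, extending the result for dynamical systems in
\cite[Proposition~6.1.10]{ADR}. Their hypothesis takes no account of the
bundle. Yet amenability may reside in the bundle rather than in $G$:
nonamenable groups can act amenably even on simple $C^*$-algebras
\cite{Suz,OS}.

Over a group the matter is well understood. Exel \cite{Exel} and Exel and Ng
\cite{EN} introduced an approximation property that implies metric
amenability. The papers \cite{ABF,BEW,BC,OS} identify it with the existence of
invariant means, and Buss and Ferraro \cite[Theorem~B]{BF} show that it holds
exactly when all maximal tensor products of $\B$ with other Fell bundles are
metrically amenable. Less is known over groupoids. Kranz \cite{Kr1} defined
the approximation property for bundles over \'etale groupoids, and measurewise
amenability for their actions, and showed that each implies metric
amenability. He outlines the non-\'etale setting in an appendix, and Buss and
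Mart\'inez \cite{BM} treat non-Hausdorff \'etale groupoids. Kranz asked
whether measurewise amenability of an action is equivalent to the
approximation property, whether nuclearity of $C^*_r(G,\B)$ implies the
approximation property, and whether that property is invariant under
equivalence. For the trivial line bundle over a non-\'etale groupoid, the
first question is the old problem of comparing measurewise and topological
amenability, which Kranz recently solved \cite{Kr2}.

Our main result, Theorem~\ref{thm-main}, says that for an arbitrary $G$, a
Fell bundle $\B$ is measurewise amenable if and only if it has the
approximation property, and if and only if $\B\otimes\CC$ is metrically
amenable for every Fell bundle $\CC$. When $\B$ is the trivial line bundle,
one of these implications is the theorem of Sims and Williams and another is
the second countable Hausdorff case of \cite{Kr2}. We deduce that all three
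of Kranz's questions have positive answers. The tensor factor $\CC$ cannot be
omitted, because of Willett's nonamenable groupoid with $C^*(G)=C^*_r(G)$
\cite{Wil}.

The chief difficulty is that the Hahn--Banach theorem produces only convex
combinations of the maps that occur in the approximation property. Over a
noncompact group, such a combination can be merged into a single map by
translating the summands far apart on the right (compare \cite[\S2]{OS}). A
groupoid has no right translations, and it may have compact and noncompact
fibres side by side. We use instead the nonlinear operation
$g^{1/2}\mapsto(g*p)^{1/2}$, where $p$ is a probability density.
Lemma~\ref{lem-bound} controls this operation uniformly in $p$. A mean ergodic
theorem then supplies densities which, over each unit, either pull the
summands apart or yield an almost invariant scalar function. Our other tools
have clear precedents. We use Day's convexity argument as in
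\cite[Chapter~3]{ADR}, and we pass to uniform estimates by averaging, in the
spirit of \cite{BC,Kr2}. The idea of obtaining means from Arveson's extension
theorem and the continuous part of a commutant comes from the group case
\cite{Mat,BEW,BF}.

Sections \ref{sec-fell} and~\ref{sec-amen} fix notation and definitions. We
state the main theorem in Section~\ref{sec-main}, prove its two substantial
implications in Sections \ref{sec-ap} and~\ref{sec-means}, and draw
consequences in Section~\ref{sec-cons}. Three facts about scalar functions on
$G$ are kept for Appendix~\ref{sec-app}.

Throughout, groupoids are second countable, locally compact and Hausdorff, and
carry a Haar system $\{\lambda^u\}$. As in \cite{SW,Kr1}, Fell bundles are
separable, saturated and upper semicontinuous. Several of the other papers
cited above relax some of these assumptions, which we do not attempt here.

\section{Fell bundles}\label{sec-fell}

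Our conventions are those of \cite{MW,SW}. A Fell bundle $\B$ over $G$ has
fibres $B(x)$, which may be zero. Its restriction to $\go$ is a $C^*$-bundle
$\A$ with fibres $A(u)$ and section algebra $A=\Gamma_0(\go;\A)$. A dagger
indicates that a unit has been adjoined, and $|b|^2=b^*b$. Let $\lambda_u$ be
the image of $\lambda^u$ under inversion. If $f(y)$ lies in a space depending
only on $r(y)$, we put $\lambda(f)(u)=\int f\,d\lambda^u$. We also write
\[
\|f\|_1=\sup_u\int\|f(x)\|\,d\lambda^u(x),\qquad
\|f\|_I=\max(\|f\|_1,\|f^*\|_1),
\]
and $(a\cdot f\cdot a')(x)=a(r(x))f(x)a'(s(x))$. We often use the
Cauchy--Schwarz inequality for Hilbert modules in the form
$|\int a^*b|^2\le\|\int|a|^2\|\int|b|^2$.

Let $\X=\X_\B$ be the Hilbert $A$-module obtained by completing $\gcb$ for
\[
\langle e,e'\rangle(u)=\int e(x)^*e'(x)\,d\lambda_u(x).
\]
Then $A$ acts on the left of $\X$, the algebra $\gcb$ acts by
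$\Lambda(f)e=f*e$, and the reduced norm is $\|f\|_r=\|\Lambda(f)\|$. For a
representation $\rho$ of $A$, we write $\Ind\rho$ for the representation
$\Lambda\otimes1$ on $\X\otimes_\rho\Hc_\rho$.

A \emph{strict representation} $(\mu,\go*\HH,\pi)$ consists of a finite
quasi-invariant measure, a Borel Hilbert bundle, and a Borel $*$-functor $\pi$
such that $\pi(B(x))\Hc(s(x))$ is total in $\Hc(r(x))$ for every $x$. Put
$\nu=\mu\circ\lambda$, and let $\Delta=d\nu/d\nu^{-1}$, chosen to be
multiplicative. The integrated form
\[
(L(f)h\mid k)=\int_G\bigl(\pi(f(x))h(s(x))\mid k(r(x))\bigr)
\Delta(x)^{-1/2}\,d\nu(x)
\]
is a nondegenerate representation of $C^*(G,\B)$. Up to equivalence, every
nondegenerate representation on a separable Hilbert space arises in this way;
see \cite[Proposition~4.10 and Theorem~4.13]{MW} and \cite[Appendix~A]{SW}.
We write $\pi_\mu$ for the associated representation of $A$, so that
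$\pi_\mu(a)L(f)=L(a\cdot f)$.

The tensor product of two Fell bundles $\B$ and $\CC$ over $G$ is defined as
for groups \cite{Ab,BF}. The fibre of $\B\otimes\CC$ over $x$ is the
completion of $B(x)\odot C(x)$ for the norm $\|t^*t\|^{1/2}$, computed in
$A(s(x))\otimes_{\max}C(s(x))$. This fibre is a corner in the maximal tensor
product of the two linking algebras, which gives the algebraic axioms. If
$t=\sum f_i\otimes f_i'$ for compactly supported continuous sections
$f_i,f'_i$, then $t(x)^*t(x)$ is the value at $(x,x)$ of a fixed element of
the $C_0(G\times G)$-algebra
$\Gamma_0(G;s^*\A)\otimes_{\max}\Gamma_0(G;s^*(\CC|_{\go}))$. Here we use
exactness of $\otimes_{\max}$ to identify the fibres. Hence $\|t(\cdot)\|$ is
upper semicontinuous, and the sections $t$ determine a Fell bundle topology in
which they are uniformly dense in $\Gamma_c(G;\B\otimes\CC)$.

If $G$ acts by $\alpha$ on a $C^*$-bundle $\DD$ over $\go$, then
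$\DD\rtimes G$ denotes the semidirect product bundle, that is, $r^*\DD$ with
the product $(d,x)(d',y)=(d\alpha_x(d'),xy)$.

\section{Amenable Fell bundles}\label{sec-amen}

Say that a function on $G$ is \emph{properly supported} if $r$ is proper on
its support. Let $\Xi$ consist of the sums of a section in $\gca$ and a
properly supported continuous scalar function. Thus
$\xi(y)\in A(r(y))^\dagger$ for $\xi\in\Xi$. For $b\in B(x)$ put
\[
\Phi_\xi(b)=\int\xi(y)^*\,b\,\xi(x^{-1}y)\,d\lambda^{r(x)}(y)\in B(x).
\]
If $\lambda(|\xi|^2)\le M$, then $\|\Phi_\xi(b)\|\le M\|b\|$. For $f\in\gcb$,
the section $\Phi_\xi f=\Phi_\xi\circ f$ is continuous and supported in
$\supp f$. As in \cite{Exel,EN,Kr1}, $\B$ has the \emph{approximation
property} if there is a net $(\xi_i)$ in $\gca$ such that
$\sup_i\|\lambda(|\xi_i|^2)\|<\infty$ and $\Phi_{\xi_i}f\to f$ uniformly for
every $f\in\gcb$.

Now fix a strict representation. Let $N(u)=\pi(A(u))'$, and let $Z(u)$ be its
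centre. Since $\Hc(r(x))\cong B(x)\otimes_{A(s(x))}\Hc(s(x))$, the formula
\[
\beta_x(T)\pi(b)=\pi(b)T\qquad(b\in B(x))
\]
defines isomorphisms $\beta_x:N(s(x))\to N(r(x))$ with
$\beta_{xy}=\beta_x\beta_y$. The formula also shows that $\beta$ takes Borel
fields to Borel fields. The commutant of $\pi_\mu(A)$ is
$N=\int^\oplus N(u)\,d\mu(u)$, and its centre is
$Z=\int^\oplus Z(u)\,d\mu(u)$. Composing with $r$, we regard these as
subalgebras of
\[
\tN=\int_G^\oplus N(r(y))\,d\nu(y)\quad\text{and}\quad
\tZ=\int_G^\oplus Z(r(y))\,d\nu(y).
\]
For $f\in C_c(G)$ and $\varphi\in\tN$ put
\[
(f*\varphi)(y)=\int f(x)\beta_x(\varphi(x^{-1}y))\,d\lambda^{r(y)}(x),
\qquad (J\varphi)(x)=\beta_x(\varphi(x^{-1})).
\]
Both operations respect null sets, by quasi-invariance, and both preserve
$\tZ$. The map $J$ is an involutive automorphism of $\tN$, so it is normal.

Testing against Borel sections of $\go*\HH$ shows that $\varphi\ge0$ if and
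only if $\lambda(f\varphi)\ge0$ for all $f\in C_c(G)_+$. So the normal maps
$\varphi\mapsto\lambda(f\varphi)$ separate points, and they determine the
weak-$*$ topology on bounded sets. For $T\in N$ we have
$f*T=\lambda(f\,JT)\in N$. Hence the maps $T\mapsto f*T$ are normal and
separate the points of $N$.

An \emph{invariant mean} for the strict representation is a conditional
expectation $m:\tZ\to Z$ such that $m(f*\varphi)=f*m(\varphi)$ for all
$f\in C_c(G)$ and $\varphi\in\tZ$. We call $\B$ \emph{measurewise amenable} if
every strict representation has an invariant mean. For the trivial line
bundle, $Z(u)=\mathbb C1$, so this is measurewise amenability of $G$ in the
sense of \cite{ADR}. The approximation property of that bundle is topological
amenability of $G$.

\section{Metrically amenable tensor products}\label{sec-main}

We can now state our main theorem.

\begin{thm}\label{thm-main}
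Let $\B$ be a separable saturated Fell bundle over a second countable locally
compact Hausdorff groupoid $G$ with a Haar system. The following are
equivalent.
\begin{enumerate}
\item $\B$ is measurewise amenable.
\item $\B$ has the approximation property.
\item $C^*(G,\B\otimes\CC)=C^*_r(G,\B\otimes\CC)$ for every Fell bundle $\CC$
over $G$.
\item The equality in \textnormal{(c)} holds for every semidirect product
bundle $\CC=\DD\rtimes G$.
\end{enumerate}
When these conditions hold, $C^*(G,\B)=C^*_r(G,\B)$, and the net in
\textnormal{(b)} can be chosen with $\lambda(|\xi_i|^2)\le1$.
\end{thm}

Clearly (c) implies (d), and taking the trivial line bundle for $\CC$ shows
that $\B$ is metrically amenable. That (a) implies (b), with the stated bound,
is Theorem~\ref{thm-ap}. That (d) implies (a) is Theorem~\ref{thm-mean}. The
remaining implication follows from the familiar argument of
\cite{Exel,EN,SW,Kr1}.

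\begin{lemma}\label{lem-easy}
If $\B$ has the approximation property, then every $\B\otimes\CC$ has the
approximation property and is metrically amenable.
\end{lemma}

\begin{proof}
Let $c$ run through an approximate identity of $\Gamma_0(\go;\CC)$. We have
\[
\Phi_{\xi\otimes(c\circ r)}(f\otimes f')=\Phi_\xi f\otimes(c\cdot f'\cdot c).
\]
So the first assertion follows by uniform boundedness and density. It remains
to show that a bundle $\B$ with the approximation property is metrically
amenable.

Fix a strict representation with integrated form $L$. By \cite[Lemma~2]{SW},
$\Ind\pi_\mu$ is equivalent to the representation on $L^2(r^*\HH,\nu^{-1})$
given by
\[
(M_\pi(f)v)(y)=\int\pi(f(x))v(x^{-1}y)\,d\lambda^{r(y)}(x).
\]
If $\lambda(|\xi|^2)\le M$, then $(Vh)(y)=\Delta(y)^{1/2}\pi(\xi(y))h(r(y))$
defines an operator with $\|V\|^2\le M$. Fubini's theorem gives
$V^*M_\pi(f)V=L(\Phi_\xi f)$, so $\|L(\Phi_\xi f)\|\le M\|f\|_r$. Since
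$\Phi_{\xi_i}f\to f$ in the inductive limit topology, the universal norm is at
most $M\|\cdot\|_r$. Hence $C^*(G,\B)\to C^*_r(G,\B)$ is injective.
\end{proof}

\section{From invariant means to the approximation property}\label{sec-ap}

The next theorem needs a mean for only one disintegration of each
representation. This will be convenient in Section~\ref{sec-cons}.

\begin{thm}\label{thm-ap}
Suppose that every nondegenerate representation of $C^*(G,\B)$ on a separable
Hilbert space is equivalent to the integrated form of a strict representation
with an invariant mean. Then $\B$ has the approximation property, with
$\lambda(|\xi_i|^2)\le1$.
\end{thm}

The proof requires three lemmas. The first replaces a mean by almost invariant
central functions. Given a strict representation, let $\mathcal P$ be the
convex set of compactly supported $g\in\tZ_+$ with $\lambda(g)\le1$. Call
$g$ \emph{elementary} if it is a finite sum $\sum\phi_iz_i$ with
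$\phi_i\in C_c(G)_+$ and $z_i\in Z_+$. For $g\in\mathcal P$ define
$\delta_g\in\tZ$, with $0\le\delta_g\le2$, by
\[
\delta_g(x)=\int\bigl|g(y)-\beta_x(g(x^{-1}y))\bigr|\,d\lambda^{r(x)}(y).
\]

\begin{lemma}\label{lem-reiter}
If there is an invariant mean $m$, then $(1,0)$ is in the weak-$*$ closure of
$\{(\lambda(g),\delta_g):g\in\mathcal P\text{ is elementary}\}$.
\end{lemma}

\begin{proof}
Fix a faithful normal state $\tau$ on $Z$. We identify the predual of $\tZ$
with $L^1=L^1(\tZ,\tau\circ\lambda)$.

Let $\varphi\in\tZ$ be self-adjoint. Patching with projections of $Z$ shows
that the bounded set $\{\lambda(g\varphi):g\in\mathcal P\}$ is upward
directed. Let $w\in Z$ be its supremum. For $f\in C_c(G)_+$, take
$g=f/(\eps+\lambda(f))$ and let $\eps\to0$ to get $\lambda(f(w-\varphi))\ge0$.
So $\varphi\le w$, and
\[
\tau(m(\varphi))\le\tau(w)=\sup_{g\in\mathcal P}\tau(\lambda(g\varphi)).
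\]
By the Hahn--Banach theorem, there is a net $(g_i)$ in $\mathcal P$ with
$\tau(\lambda(g_i\varphi))\to\tau(m(\varphi))$ for all $\varphi\in\tZ$.
Replacing $\varphi$ by $z\varphi$ with $z\in Z$, we see that
$\lambda(g_i\varphi)\to m(\varphi)$ weak-$*$.

Fix $\varphi$, and define a bounded net in $\tZ$ by
\[
T_i(x)=\int g_i(y)\beta_x(\varphi(x^{-1}y))\,d\lambda^{r(x)}(y).
\]
For $f\in C_c(G)$, invariance gives
\[
\lambda(fT_i)=\lambda(g_i\,(f*\varphi))\to f*m(\varphi)
=\lambda(f\,Jm(\varphi)).
\]
Thus $T_i\to Jm(\varphi)$, and so $JT_i\to m(\varphi)$. Consequently
\[
\lambda((f*g_i)\varphi)=\lambda(f\,JT_i)\to\lambda(f)m(\varphi).
\]
Therefore $f*g_i-\lambda(f)g_i\to0$ weakly in $L^1$. By Mazur's theorem we may
assume that the convergence is in norm for every $f$, while still
$\lambda(g_i)\to1$. Then the bounded nets
$w_i(f)=\lambda(|f*g_i-\lambda(f)g_i|)$ tend to $0$ weak-$*$.

Let $K\subset G$ be compact. Choose $k\in C_c(G)_+$ such that
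$\lambda(k)\le1$, with equality on $r(K)\cup s(K)$. Then $k*g_i\in\mathcal P$
and $\lambda(k*g_i)=k*\lambda(g_i)\to\lambda(k)$. Also
\[
\beta_x\bigl((k*g_i)(x^{-1}y)\bigr)
=\int k(x^{-1}z)\beta_z(g_i(z^{-1}y))\,d\lambda^{r(x)}(z).
\]
By Lemma~\ref{lem-translate}, for $x\in K$ the function $k(x^{-1}\,\cdot)$ is
within $\eps$ in $L^1(\lambda^{r(x)})$ of a sum $\sum_j\phi_j(x)f_j$, where
$\phi_j\ge0$ and $\sum\phi_j\le1$. In particular
$\sum_j\phi_j(x)\lambda(f_j)(r(x))$ is within $\eps$ of $1$. Comparing both
terms in $\delta_{k*g_i}$ with $g_i$, we obtain
\[
1_K\,\delta_{k*g_i}\le2\eps+w_i(k)+\sum_jw_i(f_j).
\]
Hence $1_K\delta_{k*g_i}\to0$. Letting $K$ increase proves the lemma, except
that the functions need not be elementary.

The elementary functions are dense in $L^1_+$, by the Hahn--Banach theorem and
the positivity criterion of Section~\ref{sec-amen}. If $g'$ approximates
$g\in\mathcal P$, then so does $g'/\max(1,\lambda(g'))$. So $g$ is an
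$L^1$-limit of elementary $g'\in\mathcal P$. Then $w=\lambda(|g-g'|)\to0$
weak-$*$, and $\delta_{g'}\le\delta_g+w+Jw$. The result follows.
\end{proof}

Next we return from $Z$ to $A$. For $\xi\in\Xi$, $b\in B(x)$ and a finite set
$F\subset\gcb$, put
\begin{align*}
\Omega(\xi,b)&=\int|\xi(xy)b-b\,\xi(y)|^2\,d\lambda^{s(x)}(y)\in A(s(x)),\\
\Omega_F(\xi)(u)&=\sum_{f\in F}\int\Omega(\xi,f(x))\,d\lambda_u(x).
\end{align*}
Then $\Omega_F(\xi)\in A_+$. Inequalities between sections are understood
fibrewise.

A \emph{density} is a properly supported continuous function $p\ge0$ on $G$
with $\lambda(p)=1$. Densities exist, by a partition of unity on $\go$. If
$g\in\gca$ is positive, then so is
\[
(g*p)(y)=\int g(z)p(z^{-1}y)\,d\lambda^{r(y)}(z),
\]
and $\lambda(g*p)=\lambda(g)$. We call $d\in A^\dagger_+$ an
\emph{$F$-bound} if there is a positive $g\in\gca$ with $\lambda(g)\le1$ such
that
\begin{equation}\label{eq-bound}
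1-\lambda(g)+\Omega_F\bigl((g*p)^{1/2}\bigr)\le d
\quad\text{for every density $p$.}
\end{equation}
The square root is taken pointwise. It is essential that $d$ does not depend
on $p$, because we will choose $p$ only after forming convex combinations.

\begin{lemma}\label{lem-bound}
Suppose that $(\mu,\go*\HH,\pi)$ has an invariant mean, and let
$\omega=(\pi_\mu(\cdot)h\mid h)$ be a vector functional on $A^\dagger$. Then
the infimum of $\omega(d)$ over all $F$-bounds $d$ is $0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and put $v_f(x)=\pi(f(x))h(s(x))$. Lemma~\ref{lem-reiter} gives
an elementary $g_0=\sum_{i=1}^n\phi_iz_i\in\mathcal P$ with
\begin{equation}\label{eq-g0}
\bigl((1-\lambda(g_0))h\mid h\bigr)+\sum_{f\in F}\int
\bigl(\delta_{g_0}(x)v_f(x)\mid v_f(x)\bigr)\,d\nu^{-1}(x)<\eps.
\end{equation}
After rescaling, $\phi=(\phi_1,\dots,\phi_n)$ takes values in $[0,1]^n$.

Since $Z\subset\pi_\mu(A)''$, Kaplansky's theorem gives a bounded sequence of
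tuples $a=(a_1,\dots,a_n)$ in $A_+$ with $\pi_\mu(a_i)\to z_i$ strongly. We
suppress the index of this sequence, and all limits below are taken along it.
Multiplying each $a_i$ on both sides by
$\max(1,\sum_j\lambda(\phi_j)a_j)^{-1/2}$, we can arrange that
\[
g_a(y)=\sum_i\phi_i(y)a_i(r(y))
\]
satisfies $\lambda(g_a)\le1$. After passing to a subsequence,
$\pi(a_i(u))\to z_i(u)$ strongly for almost every $u$. By quasi-invariance,
this holds at both $r(x)$ and $s(x)$ for almost every $x$. Dominated
convergence shows that $\omega(\Omega_F(g_a^{1/2}))$ tends to
\[
\sum_{f\in F}\iint\bigl\|\bigl(g_0(xy)^{1/2}-\beta_x(g_0(y))^{1/2}\bigr)
v_f(x)\bigr\|^2\,d\lambda^{s(x)}(y)\,d\nu^{-1}(x).
\]
Since $(\sqrt t-\sqrt{t'})^2\le|t-t'|$, it follows from \eqref{eq-g0} that
\begin{equation}\label{eq-ga}
\lim\omega\bigl(1-\lambda(g_a)+\Omega_F(g_a^{1/2})\bigr)<\eps.
\end{equation}

If the $a_i$ were central, Jensen's inequality would show that convolving
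$g_a$ with $p$ does not increase $\Omega_F(g_a^{1/2})$. We will bound the
failure of that inequality by a single section. For
$\theta=(\theta',\theta'')\in[0,\infty)^n\times[0,\infty)^n$, define
$\Psi^a_\theta\in\Gamma_0(G;s^*\A)$ by
\[
\Psi^a_\theta(x)=\sum_{f\in F}\Bigl|\Bigl(\sum_i\theta_i'a_i(r(x))\Bigr)^{1/2}
f(x)-f(x)\Bigl(\sum_i\theta_i''a_i(s(x))\Bigr)^{1/2}\Bigr|^2.
\]
This is homogeneous of degree one in $\theta$, and it is supported in
$K=\bigcup_{f\in F}\supp f$. Recall that
$\|S^{1/2}-T^{1/2}\|\le\|S-T\|^{1/2}$ for positive $S$ and $T$. So on the cube
$Q=[0,1]^{2n}$, the maps $\theta\mapsto\Psi^a_\theta$ are bounded and
equicontinuous, uniformly in $a$. For a probability measure $\rho$ on $Q$ with
barycentre $\bar\rho$, put
\[
\Theta^a_\rho=\Psi^a_{\bar\rho}-\int_Q\Psi^a_\theta\,d\rho(\theta).
\]
Let $\eta>0$. By moving measures onto a fine grid and rounding their weights,
we find a finite set $\mathcal M$ of probability measures, independent of $a$,
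such that every $\Theta^a_\rho$ is within $\eta$ of some $\Theta^a_{\rho'}$
with $\rho'\in\mathcal M$. Put $R^a=\sum_{\rho\in\mathcal M}(\Theta^a_\rho)_+$.
By homogeneity, every finite positive measure $\rho$ on $Q$ satisfies
\begin{equation}\label{eq-jensen}
\Psi^a_{\int\theta\,d\rho}\le\int_Q(\Psi^a_\theta+R^a+\eta)\,d\rho(\theta).
\end{equation}

For almost every $x$, the operators $\pi(\Psi^a_\theta(x))$ converge strongly,
for all $\theta$, to
\[
\sum_{f\in F}\pi(f(x))^*\Bigl(\Bigl(\sum_i\theta_i'z_i(r(x))\Bigr)^{1/2}
-\Bigl(\sum_i\theta_i''\beta_x(z_i(s(x)))\Bigr)^{1/2}\Bigr)^2\pi(f(x)).
\]
This is a convex function of $\theta$, because $Z(r(x))$ is commutative and
$(t,t')\mapsto(\sqrt t-\sqrt{t'})^2$ is convex. So each
$\pi(\Theta^a_\rho(x))$ converges strongly to an operator $\le0$. Hence
$\pi(R^a(x))\to0$ strongly and boundedly. Define $\bar R^a\in A_+$ by
$\bar R^a(u)=\int R^a\,d\lambda_u$. Then $\omega(\bar R^a)\to0$.

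Choose a compact set $K'$ containing every $\supp\phi_i$ and every
$K^{-1}\supp\phi_i$. Let $c$ be an upper bound for all $\lambda^u(K')$ and
$\lambda_u(K)$. Let $p$ be any density, $x\in K$ and $y\in G^{s(x)}$. Apply
\eqref{eq-jensen} at $x$ to the image $\rho$ of the measure
$1_{K'}(z)p(z^{-1}y)\,d\lambda^{s(x)}(z)$ under
$z\mapsto(\phi(xz),\phi(z))$. With $\xi=(g_a*p)^{1/2}$, this gives
\begin{multline*}
\sum_{f\in F}|\xi(xy)f(x)-f(x)\xi(y)|^2\\
\le\int_{K'}\bigl(\Psi^a_{(\phi(xz),\phi(z))}(x)+R^a(x)+\eta\bigr)
p(z^{-1}y)\,d\lambda^{s(x)}(z).
\end{multline*}
Integrating over $y$ removes $p$ from the right-hand side. Integrating over
$x\in K$ then yields
\[
\Omega_F\bigl((g_a*p)^{1/2}\bigr)\le\Omega_F(g_a^{1/2})+c\bar R^a+c^2\eta.
\]
Thus $d=1-\lambda(g_a)+\Omega_F(g_a^{1/2})+c\bar R^a+c^2\eta$ is an $F$-bound.
By \eqref{eq-ga}, eventually $\omega(d)<\eps+c^2\eta\|h\|^2$. As $c$ does not
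depend on $\eta$, we are done.
\end{proof}

The third lemma merges a convex combination into a single function.

\begin{lemma}\label{lem-merge}
Let $d$ be a convex combination of $F$-bounds, and let $\eps>0$. There is
$\xi\in\Xi$ such that
\[
\lambda(|\xi|^2)\le1\quad\text{and}\quad
1-\lambda(|\xi|^2)+\Omega_F(\xi)\le3d+\eps.
\]
\end{lemma}

\begin{proof}
Write $d=\sum_{k=1}^nt_kd_k$, where $g_k$ and $d_k$ satisfy \eqref{eq-bound}.
Let $K=\bigcup_{f\in F}\supp f$. Choose $\gamma\in C_c(G)_+$ such that
$\gamma(z)\ge\|g_k(z)\|$ and $\gamma(z)\ge\|g_k(xz)\|$ for all $k$, all $z$
and all $x\in K$ with $s(x)=r(z)$. For a scalar function $p$, write $p^u$ for
its restriction to $G^u$ and $\|p^u\|_2$ for the norm in $L^2(\lambda^u)$.
Write $xp^{s(x)}$ for the function $p(x^{-1}\,\cdot)$ on $G^{r(x)}$.

Fix $0<\eta<1$. We choose constants $c_l>0$ and densities $p_l$ for
$l=1,\dots,n$ in turn, and put $q_l=\gamma*p_l\in C_c(G)_+$. Given
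$p_1,\dots,p_{l-1}$, use H\"older's inequality to choose $c_l$ so that for all
$k<l$, all $u$ and all $q\ge0$,
\[
\|q^u\|_2\le2c_l\|\gamma\|_1\quad\text{implies}\quad
\int(q_kq)^{1/2}\,d\lambda^u\le\eta.
\]
Then use Lemma~\ref{lem-ergodic} to choose $p_l$ with
\[
\|xp_l^{s(x)}-p_l^{r(x)}\|_2\le\eta c_l/n
\qquad(x\in K\cup\supp\gamma).
\]
Define continuous functions
\[
\zeta_0=\sum_l\frac{p_l}{c_l},\qquad
\zeta(y)=\frac{\zeta_0(y)}{\max(1,\|\zeta_0^{r(y)}\|_2)},\qquad
\chi(u)=(1-\|\zeta^u\|_2^2)^{1/2}.
\]
Projection onto the unit ball of a Hilbert space is $1$-Lipschitz, so for
$x\in K$,
\begin{equation}\label{eq-chi}
\|x\zeta^{s(x)}-\zeta^{r(x)}\|_2\le\eta\quad\text{and}\quad
|\chi(r(x))-\chi(s(x))|^2\le2\eta.
\end{equation}

Put $\xi_k=(g_k*p_k)^{1/2}$ and $\xi_0=\sum_kt_k^{1/2}\xi_k$. Then
$\lambda(\xi_0^2)\le n$. By the choice of $\gamma$, both $\|\xi_k(y)\|^2$ and
$\|\xi_k(xy)\|^2$ are at most $q_k(y)$ when $x\in K$.

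Suppose that $\chi(u)>0$. Then $\|\zeta_0^u\|_2<1$, so $\|p_l^u\|_2<c_l$ for
every $l$, and
\[
\|q_l^u\|_2\le\int\gamma(z)\|zp_l^{s(z)}\|_2\,d\lambda^u(z)
\le2c_l\|\gamma\|_1.
\]
Hence $\int(q_kq_l)^{1/2}\,d\lambda^u\le\eta$ whenever $k\ne l$. Expand the
squares and use $\sum_{k,l}(t_kt_l)^{1/2}\le n$. For such $u$, and for
$b\in B(x)$ with $x\in K$ and $s(x)=u$, we get
\begin{equation}\label{eq-cross}
\begin{split}
\Bigl\|\lambda(\xi_0^2)(u)-\sum_kt_k\lambda(g_k)(u)\Bigr\|&\le n\eta,\\
\Bigl\|\Omega(\xi_0,b)-\sum_kt_k\Omega(\xi_k,b)\Bigr\|&\le4n\eta\|b\|^2.
\end{split}
\end{equation}

Now put $\xi=(\chi\circ r)\xi_0+\mathrm i\zeta$. Since $\xi_0$ is self-adjoint
and $\zeta$ is a real scalar, $|\xi|^2$ has no cross terms. So
$1-\lambda(|\xi|^2)=\chi^2(1-\lambda(\xi_0^2))$, and \eqref{eq-cross} gives
\[
-n\eta\le1-\lambda(|\xi|^2)\le\sum_kt_k(1-\lambda(g_k))+n\eta
\]
at every unit. For $x\in K$ and $b\in B(x)$,
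\begin{multline*}
\xi(xy)b-b\xi(y)=\chi(s(x))\bigl(\xi_0(xy)b-b\xi_0(y)\bigr)\\
+\bigl(\chi(r(x))-\chi(s(x))\bigr)\xi_0(xy)b
+\mathrm i\bigl(\zeta(xy)-\zeta(y)\bigr)b.
\end{multline*}
Therefore \eqref{eq-chi} and \eqref{eq-cross} give
\[
\Omega(\xi,b)\le3\sum_kt_k\Omega(\xi_k,b)+3(4n\eta+2n\eta+\eta^2)\|b\|^2.
\]
Integrate over $K$, and apply \eqref{eq-bound} to each $g_k$ and $p_k$. If
$\eta$ is small enough, then $(1+n\eta)^{-1/2}\xi$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ap}]
Fix $F$, and put $\Sigma(d)=\sum_{e\in F}\langle e,d\cdot e\rangle\in A$. We
claim that $\|\Sigma(d)\|$ has infimum $0$ over the convex combinations of
$F$-bounds. If not, there is a self-adjoint functional $\omega_0$ on $A$ with
$\omega_0(\Sigma(d))\ge1$ for every $F$-bound $d$. Since $\Sigma(d)\ge0$, we
may replace $\omega_0$ by its positive part. Let $\rho$ be its GNS
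representation. Then $\omega_0\circ\Sigma$ is a vector functional for the
action of $A^\dagger$ on the direct sum of $|F|$ copies of $\Ind\rho$.
Disintegrating this representation contradicts Lemma~\ref{lem-bound}.

By the claim and Lemma~\ref{lem-merge}, there is a net $(\xi_i)$ in $\Xi$ with
$\lambda(|\xi_i|^2)\le1$ such that for all $e,f\in\gcb$,
\[
\bigl\langle e,(1-\lambda(|\xi_i|^2))\cdot e\bigr\rangle\to0
\quad\text{and}\quad
\bigl\langle e,\Omega_{\{f\}}(\xi_i)\cdot e\bigr\rangle\to0
\]
in norm. Put $f_i=\lambda(|\xi_i|^2)\cdot f-\Phi_{\xi_i}f$. Then
\[
f_i(x)=\int\xi_i(xy)^*\bigl(\xi_i(xy)f(x)-f(x)\xi_i(y)\bigr)
\,d\lambda^{s(x)}(y),
\]
so $|f_i(x)|^2\le\Omega(\xi_i,f(x))$. With $c=\sup_u\lambda^u(\supp f)$,
\begin{align*}
\langle f_i*e,f_i*e\rangle(u)
&\le c\iint|f_i(yz^{-1})e(z)|^2\,d\lambda_u(z)\,d\lambda_u(y)\\
&\le c\,\bigl\langle e,\Omega_{\{f\}}(\xi_i)\cdot e\bigr\rangle(u).
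\end{align*}
It follows that $(\Phi_{\xi_i}f)*e\to f*e$ in $\X$. By Cauchy--Schwarz, left
convolution by $e'\in\gcb$ is bounded from the norm of $\X$ to the supremum
norm. Hence
\begin{equation}\label{eq-smeared}
e'*(\Phi_{\xi_i}f)*e\to e'*f*e\quad\text{uniformly, for all }e,e',f\in\gcb.
\end{equation}

It remains to absorb $e$ and $e'$ into $\xi_i$. Take $e_1,\dots,e_n\in\gcb$
such that $a=\sum_j\langle e_j^*,e_j^*\rangle\le1$, and define
$\xi_i'\in\gca$ by
\[
\xi_i'(y)=\sum_j\int e_j(z)\,\xi_i(z^{-1}y)\,e_j(z)^*\,d\lambda^{r(y)}(z).
\]
Cauchy--Schwarz gives
$|\xi_i'(y)|^2\le\sum_j\int e_j(z)|\xi_i(z^{-1}y)|^2e_j(z)^*\,d\lambda^{r(y)}(z)$,
so $\lambda(|\xi_i'|^2)\le a\le1$. Moreover $(\Phi_{\xi_i'}f)(x)$ equals
\[
\sum_{j,l}\iint e_j(z)\,\Phi_{\xi_i}\bigl(e_j(z)^*f(x)e_l(w)\bigr)\,e_l(w)^*
\,d\lambda^{r(x)}(z)\,d\lambda^{s(x)}(w).
\]
In the variables $z$, $w$ and $t=z^{-1}xw$, the expression
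$e_j(z)^*f(x)e_l(w)\in B(t)$ is a compactly supported continuous section of a
pull-back of $\B$. So it is uniformly within $\eps$ of a finite sum of
sections $\phi(z)\psi(w)f'(t)$, with $\phi,\psi\in C_c(G)$ and $f'\in\gcb$.
This replacement changes the $(j,l)$ term by at most
$\eps\|e_j\|_1\|e_l\|_1$, for every $i$. Each summand contributes
$(\phi e_j)*(\Phi_{\xi_i}f')*(\bar\psi e_l)^*$. The same statements hold with
the identity map in place of $\Phi_{\xi_i}$. Thus \eqref{eq-smeared} shows
that $\Phi_{\xi_i'}f\to a\cdot f\cdot a$ uniformly.

Finally, $\X$ is full, and if $b$ is any finite sum of elements
$\langle e,e\rangle$ with $e\in\gcb$, then so is $b(\eps+b)^{-1}$. Hence the
admissible elements $a$ contain an approximate identity for $A$. Along it,
$a\cdot f\cdot a\to f$ uniformly for each $f\in\gcb$. This proves the theorem.
\end{proof}

\section{From tensor products to invariant means}\label{sec-means}

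The next result completes the proof of Theorem~\ref{thm-main}.

\begin{thm}\label{thm-mean}
Let $(\mu,\go*\HH,\pi)$ be a strict representation of $\B$. If
$\B\otimes(\DD\rtimes G)$ is metrically amenable for every action of $G$ on a
separable $C^*$-bundle $\DD$, then the representation has an invariant mean.
If all the $N(u)$ are commutative, it suffices to consider commutative $\DD$.
\end{thm}

We first build continuous actions out of the Borel action $\beta$. For this we
must not discard null sets. Let $\mathcal N$ be the $C^*$-algebra of bounded
Borel fields $u\mapsto T(u)\in N(u)$, and let $\mathcal Z$ be that of bounded
Borel fields $y\mapsto\varphi(y)\in Z(r(y))$, both with the supremum norm.
Convolution by $f\in C_c(G)$ is defined pointwise on these algebras, and has
norm at most $\|f\|_1$.

Let $S\subset\mathcal N$ be a countable set that contains $1$ and has weakly
dense image in $N$. Let $D\subset\mathcal N$ be the $C^*$-algebra generated by
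the fields $f*T$ with $f\in C_c(G)$ and $T\in S$. It is a separable
$C_0(\go)$-algebra, so it is the section algebra of an upper semicontinuous
$C^*$-bundle $\DD$. The image $d_u$ of $d$ in the fibre $D(u)$ has norm
\begin{equation}\label{eq-fibre}
\|d_u\|=\inf_V\sup_{v\in V}\|d(v)\|,
\end{equation}
where $V$ runs over the neighbourhoods of $u$. Evaluation induces
homomorphisms $\sigma:D(u)\to N(u)$ whose ranges contain $1$.

Let $(k_j)$ be the approximate identity of Lemma~\ref{lem-unit}, and let
$T\in N$. Every weak-$*$ cluster point $T'$ of $(k_j*T)$ satisfies $f*T'=f*T$
for all $f\in C_c(G)$. Hence
\begin{equation}\label{eq-unit}
k_j*T\to T\quad\text{weak-$*$ in $N$.}
\end{equation}
In particular, the image of $D$ is weakly dense in $N$.

\begin{lemma}\label{lem-model}
If $q:W\to\go$ is continuous and open, then $\sigma$ preserves the supremum
norm of every continuous section of $q^*\DD$. There is a continuous action
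$\alpha$ of $G$ on $\DD$ such that $\sigma\circ\alpha_x=\beta_x\circ\sigma$.
\end{lemma}

\begin{proof}
Given a continuous section $t$ and $w\in W$, choose $d\in D$ with
$d_{q(w)}=t(w)$. On an open neighbourhood $V$ of $w$ we have
$\|t(w')-d_{q(w')}\|<\eps$. As $q(V)$ is open, \eqref{eq-fibre} gives
$\|t(w)\|\le\sup_{V}\|\sigma t\|+\eps$. This proves the first assertion.

The maps $r$ and $s$ are open, so $\sigma$ embeds $\Gamma_0(G;r^*\DD)$ and
$\Gamma_0(G;s^*\DD)$ as $C^*$-algebras of fields. For $\phi,f\in C_c(G)$ and
$T\in S$,
\[
\phi(x)\beta_x\bigl((f*T)(s(x))\bigr)
=\int\phi(x)f(x^{-1}z)\beta_z(T(s(z)))\,d\lambda^{r(x)}(z).
\]
By Lemma~\ref{lem-translate}, this is a uniform limit of fields
$\sum_i\phi_i(x)(f_i*T)(r(x))$. So $\beta$ carries the image of
$\Gamma_0(G;s^*\DD)$ into that of $\Gamma_0(G;r^*\DD)$. Substituting $x^{-1}$
for $x$ shows that $\beta^{-1}$ does the reverse. We obtain a $C_0(G)$-linear
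isomorphism, and hence a continuous family of isomorphisms
$\alpha_x:D(s(x))\to D(r(x))$. For $d\in D$, the section
$(x,y)\mapsto(\alpha_{xy}-\alpha_x\alpha_y)(d_{s(y)})$ is annihilated by
$\sigma$. It vanishes because $(x,y)\mapsto r(x)$ is open on $G^{(2)}$.
\end{proof}

Let $\mathcal U_S$ be the $C^*$-algebra of those $\psi\in\mathcal Z$ of the
form $\sigma\hat\psi$ for a bounded continuous section $\hat\psi$ of $r^*\DD$.
By Lemma~\ref{lem-model}, $\hat\psi$ is unique. The same lemma, applied to
commutators, shows that its values are central.

\begin{lemma}\label{lem-arveson}
Suppose that $\EE=\B\otimes(\DD\rtimes G)$ is metrically amenable. Then there
is a positive contraction $P_S:\mathcal U_S\to Z$ with the following
properties.
\begin{enumerate}
\item If $d\in D$ and $d(u)\in Z(u)$ for all $u$, then $P_S(d\circ r)=d$.
\item If $\psi\in\mathcal Z$ and $C_c(G)*\psi\subset\mathcal U_S$, then
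$P_S(\phi*f*\psi)=\phi*P_S(f*\psi)$ for all $\phi,f\in C_c(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $\pi'(b\otimes(d,x))=\sigma(d)\pi(b)$ respects products and
adjoints. Over the units it is a product of commuting representations, so it
is contractive for the maximal norm. It therefore defines a strict
representation of $\EE$, with integrated form $L'$, say. By the hypothesis and
Arveson's extension theorem, there is a completely positive contraction $P$
on $\mathcal L(\X_\EE)$ with $P\circ\Lambda=L'$. Each $\Lambda(c)$, for
$c\in\Gamma_c(G;\EE)$, is in the multiplicative domain of $P$.

Represent $\mathcal U_S$ on $\X_\EE$ by
$(M(\psi)e)(y)=(1\otimes\hat\psi(y))e(y)$, and put $P_S=P\circ M$. For $d$ as
in (a), we have
\[
P_S(d\circ r)L'(c)=L'((1\otimes d)\cdot c)=dL'(c).
\]
Since $L'$ is nondegenerate, this proves (a). It also puts the operators
$M(d\circ r)$ in the multiplicative domain, so $P_S$ is $C_0(\go)$-linear. In
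the same way, $P$ restricts to $\pi'_\mu$ on $\Gamma_0(\go;\EE)$, which is
therefore in the multiplicative domain too. That algebra commutes with
$M(\psi)$. Hence $P_S(\psi)$ commutes with $\pi_\mu(A)$ and with $D$, and so
it lies in $N\cap N'=Z$.

For (b), write $Q(f)=P_S(f*\psi)$. Apply Lemma~\ref{lem-translate} to $\phi$,
$f$ and $\eps$ to obtain $\phi_i$ and $f_i$. On
$\{(x,y):r(x)=r(y)\}$ consider the continuous section
\[
t(x,y)=\phi(x)\alpha_x\bigl(\widehat{f*\psi}(x^{-1}y)\bigr)
-\sum_i\phi_i(x)\widehat{f_i*\psi}(y).
\]
We have $\|\sigma t\|\le\eps\|\psi\|$, so $\|t\|\le\eps\|\psi\|$ by
Lemma~\ref{lem-model}. By centrality, the operator
\[
W=\Lambda(\phi c)M(f*\psi)-\sum_iM(f_i*\psi)\Lambda(\phi_ic)
\]
is given by
$(We)(y)=\int(1\otimes t(x,y))c(x)e(x^{-1}y)\,d\lambda^{r(y)}(x)$. It follows
that $\|W\|\le\eps\|\psi\|\,\|c\|_I$. Indeed, for a state $\omega$ of the
fibre of $\EE$ over a unit $u$, the function $\omega(|We(\cdot)|^2)^{1/2}$ on
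$G_u$ is dominated by the scalar convolution of $\eps\|\psi\|\,\|c(\cdot)\|$
with $\omega(|e(\cdot)|^2)^{1/2}$.

Put $T_\eps=\phi\,JQ(f)-\sum_i\phi_iQ(f_i)\in\tZ$. Then
\[
(P(W)h\mid k)=\int\bigl(T_\eps(x)\pi'(c(x))h(s(x))\mid k(r(x))\bigr)
\Delta(x)^{-1/2}\,d\nu(x),
\]
and this tends to $0$ with $\eps$. As $c$, $h$ and $k$ vary, these normal
functionals separate the points of $\tZ$, because $\pi'$ is nondegenerate and
$c$ can be multiplied by any function in $C_c(G)$. The $T_\eps$ are uniformly
bounded, so $T_\eps\to0$ weak-$*$. They have a common compact support, so
\[
\lambda(T_\eps)=\phi*Q(f)-Q\Bigl(\sum_i\lambda(\phi_i)\cdot f_i\Bigr)\to0.
\]
Since $\sum_i\lambda(\phi_i)\cdot f_i\to\phi*f$ in $\|\cdot\|_1$, this
proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mean}]
Fix a density $\kappa$, and for $\varphi\in\mathcal Z$ put
\begin{equation}\label{eq-sharp}
\varphi^\sharp(y)=\int\varphi(yw)\kappa(w)\,d\lambda^{s(y)}(w).
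\end{equation}
This operation is a positive contraction of $\mathcal Z$. It fixes the fields
$z\circ r$, and $(f*\varphi)^\sharp=f*\varphi^\sharp$.

We claim that $C_c(G)*\varphi^\sharp\subset\mathcal U_S$ as soon as $S$
contains $\lambda(k\varphi)$ for all $k$ in a countable $\|\cdot\|_1$-dense
subset of $C_c(G)$. For $\phi,f\in C_c(G)$, the value of
$\phi\,(f*\varphi^\sharp)$ at $y$ is
\[
\iint\phi(y)f(x)\kappa(y^{-1}xw)\,\beta_x(\varphi(w))
\,d\lambda^{s(x)}(w)\,d\lambda^{r(y)}(x).
\]
The scalar kernel is continuous and compactly supported on a closed subset of
$G^3$. So it is a limit, in the inductive limit topology, of sums
$\sum_i\phi_i(y)f_i(x)k_i(w)$. Thus $\phi\,(f*\varphi^\sharp)$ is a uniform
limit of fields $\sum_i\phi_i(y)(f_i*\lambda(k_i\varphi))(r(y))$, and it lifts
to $\Gamma_0(G;r^*\DD)$. By Lemma~\ref{lem-model}, the resulting local lifts
of $f*\varphi^\sharp$ are uniformly bounded and agree on overlaps. This proves
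the claim.

The sets $S$ are directed by inclusion. For $\psi$ lying in $\mathcal U_S$ for
all large $S$, let $P_\infty(\psi)$ be the weak-$*$ limit of $P_S(\psi)$ along
a fixed cofinal ultrafilter. Using a second cofinal ultrafilter, define a
positive linear map $m:\mathcal Z\to Z$ by
\[
m(\varphi)=\lim_jP_\infty(k_j*\varphi^\sharp).
\]
Lemma~\ref{lem-arveson}(a) and \eqref{eq-unit} give
$m(z\circ r)=\lim_jk_j*z=z$. Convolution by $f$ is normal on $Z$, so Lemmas
\ref{lem-arveson}(b) and~\ref{lem-unit} give
\begin{align*}
f*m(\varphi)&=\lim_jP_\infty(f*k_j*\varphi^\sharp)
=P_\infty(f*\varphi^\sharp)\\
&=\lim_jP_\infty(k_j*f*\varphi^\sharp)=m(f*\varphi).
\end{align*}
If $0\le\varphi\le1$ and $\varphi$ vanishes $\nu$-almost everywhere, then
$\varphi^\sharp\le1_E\circ r=(1_E\circ r)^\sharp$ for a $\mu$-null Borel set
$E$. So $m(\varphi)\le m(1_E\circ r)=0$. Hence $m$ descends to an invariant
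mean on $\tZ$. For the last assertion, note that $D$ is commutative whenever
$\mathcal N$ is.
\end{proof}

\section{Consequences}\label{sec-cons}

We begin with the theorem of Sims and Williams and its converse.
Anantharaman-Delaroche \cite{AD} approaches such a converse through exactness
conditions, and \cite{Kr2} gives another route from (a) to~(b).

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item $G$ is measurewise amenable.
\item Every Fell bundle over $G$ has the approximation property.
\item Every Fell bundle over $G$ is metrically amenable.
\item The full and reduced crossed products agree for every action of $G$ on a
separable commutative $C^*$-algebra.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm-main} for the trivial line bundle, together with
Lemma~\ref{lem-easy}, shows that each condition implies the next. Assume (d),
and apply Theorem~\ref{thm-mean} to the trivial representation of the trivial
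line bundle, with $\Hc(u)=\mathbb C$. We get an invariant mean on
$L^\infty(G,\nu)$ for every quasi-invariant measure, which is~(a).
\end{proof}

The next two corollaries answer the three questions in the introduction of
\cite{Kr1}. The first does not require the groupoids to be \'etale. We use
the equivalence theorem \cite[Theorem~14]{SW2}: equivalent Fell bundles are
reductions of a linking bundle, their full algebras and their reduced algebras
are complementary full corners in those of the linking bundle, and so metric
amenability is invariant under equivalence.

\begin{cor}\label{cor-equiv}
The approximation property is invariant under equivalence of Fell bundles.
\end{cor}

\begin{proof}
By passing to the linking bundle, it suffices to compare a bundle $\B$ over
$G$ with its restriction $\B_U$ to $G|_U$, where $U\subset\go$ is clopen and
meets every orbit.

Suppose that $\B_U$ has the approximation property. For every $\CC$, the
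bundle $\B\otimes\CC$ is equivalent to $\B_U\otimes\CC_U$, through its
restriction to $s^{-1}(U)$. So it is metrically amenable, and
Theorem~\ref{thm-main} applies.

Conversely, suppose that $\B$ has the approximation property. Since
$C^*(G|_U,\B_U)$ is a full corner of $C^*(G,\B)$, each of its separable
nondegenerate representations comes from restricting a strict representation
of $\B$ to $U$. The latter has an invariant mean $m$, by
Theorem~\ref{thm-main}. As $r(s^{-1}(U))=\go$, we can take the density in
\eqref{eq-sharp} to be supported in $s^{-1}(U)$. Extend fields on $G|_U$ by
zero. Then $\varphi\mapsto m(\varphi^\sharp)$ is a positive map onto $1_UZ$
that fixes $1_UZ$ and commutes with convolution by $C_c(G|_U)$. It is thus an
invariant mean for the restriction, and Theorem~\ref{thm-ap} applies.
\end{proof}

\begin{cor}
Suppose that $G$ is \'etale.
\begin{enumerate}
\item An action of $G$ on a separable $C^*$-algebra is measurewise amenable in
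the sense of \cite{Kr1} if and only if its semidirect product bundle has the
approximation property.
\item For a Fell bundle $\B$ over $G$, the algebra $C^*_r(G,\B)$ is nuclear if
and only if $A$ is nuclear and $\B$ has the approximation property.
\end{enumerate}
\end{cor}

\begin{proof}
Both ``if'' statements are proved in \cite{Kr1}.

For (a), a strict representation of the semidirect product bundle is given by
a covariant representation, whose unitaries implement $\beta$. Measurewise
amenability of the action provides an equivariant conditional expectation of
$\int^\oplus_G\pi(A(r(y)))''\,d\nu(y)$ onto $\pi_\mu(A)''$. Being a bimodule
map, it carries the centre $\tZ$ into the centre $Z$. So it restricts to an
invariant mean, and Theorem~\ref{thm-main} applies.

For (b), suppose that $C^*_r(G,\B)$ is nuclear. Then so is $A$, which is the
range of a conditional expectation. The rest follows the reduction indicated
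in \cite{Kr1}. By the stabilization theorem \cite{IKSW}, $\B$ is equivalent to
the semidirect product bundle of an action of $G$. The reduced crossed product
of this action is nuclear, by Morita equivalence. So the action is measurewise
amenable, by \cite[Theorem~A]{Kr1}. Now use (a) and Corollary~\ref{cor-equiv}.
\end{proof}

Finally, the conditions of Theorem~\ref{thm-main} can sometimes be checked on
the isotropy groups, which need not be amenable.

\begin{cor}
Suppose that $G\backslash\go$ is $T_0$ and that the restriction of $\B$ to
each isotropy group has the approximation property. Then $\B$ has the
approximation property.
\end{cor}

\begin{proof}
By Lemma~\ref{lem-easy}, the restriction of any $\B\otimes\CC$ to each
isotropy group is metrically amenable. When the orbit space is $T_0$, this
implies that $\B\otimes\CC$ is metrically amenable \cite[Theorem~7]{SW}. Now
apply Theorem~\ref{thm-main}.
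\end{proof}

\appendix

\section{Scalar functions on a groupoid}\label{sec-app}

None of the following facts requires $G$ to be amenable. The first two are
standard.

\begin{lemma}\label{lem-translate}
Given $\phi,f\in C_c(G)$ and $\eps>0$, there are finitely many
$\phi_i\in C_c(G)_+$ and $f_i\in C_c(G)$ such that $\sum\phi_i\le1$ and
\[
\int\Bigl|\phi(x)f(x^{-1}z)-\sum_i\phi_i(x)f_i(z)\Bigr|\,d\lambda^{r(x)}(z)
\le\eps\qquad(x\in G).
\]
The norms $\|f_i\|_1$ are bounded, and the supports of the $\phi_i$ lie in a
compact set, independently of $\eps$.
\end{lemma}

\begin{proof}
Extend $(x,z)\mapsto\phi(x)f(x^{-1}z)$ from the closed set $\{r(x)=r(z)\}$ to
a function $H\in C_c(G\times G)$. Take a fine partition of unity $(\phi_i)$ on
the first projection of $\supp H$, and put $f_i=H(x_i,\cdot)$ with
$x_i\in\supp\phi_i$.
\end{proof}

\begin{lemma}\label{lem-unit}
There is a net $(k_j)$ in $C_c(G)_+$ with $\lambda(k_j)\le1$ such that $k_j*f$
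and $f*k_j$ tend to $f$ in $\|\cdot\|_1$ for every $f\in C_c(G)$.
\end{lemma}

\begin{proof}
Let $K\subset\go$ be compact, and let $W$ be a neighbourhood of $\go$. Choose
finitely many $h_i\in C_c(G)_+$ with $(\supp h_i)(\supp h_i)^{-1}\subset W$
and $\sum\lambda(h_i)\le1$, with equality on $K$. Put
\[
h_i'(y)=h_i(y)\Bigl(\eps+\int h_i\,d\lambda_{s(y)}\Bigr)^{-1/2},
\qquad k=\sum_ih_i'*(h_i')^*.
\]
Then $k=k^*$ is supported in $W$. By Dini's theorem, $\lambda(k)$ increases
uniformly to $\sum\lambda(h_i)$ as $\eps\to0$. As in
\cite[Proposition~II.1.9]{Ren}, such functions form a left approximate
identity for the inductive limit topology. Being self-adjoint, they also form
a right approximate identity.
\end{proof}

The last fact is a mean ergodic theorem. The density is normalized in $L^1$,
but its invariance is measured in $L^2$.

\begin{lemma}\label{lem-ergodic}
For every compact $K\subset G$ and $\eps>0$, there is a density $p$ such that
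$\|xp^{s(x)}-p^{r(x)}\|_2\le\eps$ for all $x\in K$.
\end{lemma}

\begin{proof}
Fix a density $\kappa$, and a compact set $C$ containing the supports of
$\kappa^{r(x)}$ and $x\kappa^{s(x)}$ for all $x\in K$. Choose
$t=t^*\in C_c(G)_+$ with $\lambda(t)\le\frac12$ and $t>0$ on $C^{-1}C$. Define
an operator on each $L^2(G^u,\lambda^u)$ by
\[
(Th)(y)=\int t(y^{-1}z)\bigl(h(y)-h(z)\bigr)\,d\lambda^u(z).
\]
Then
\[
(Th\mid h)=\frac12\iint t(y^{-1}z)|h(y)-h(z)|^2\,d\lambda^u(y)\,d\lambda^u(z),
\]
so $0\le T\le1$. These operators commute with left translation. If $p$ is a
density, then so is $(1-T)p=(1-\lambda(t)\circ s)p+p*t$.

Let $x\in K$, and put $v=x\kappa^{s(x)}-\kappa^{r(x)}$. For
$h\in L^2(\lambda^{r(x)})$,
\[
(h\mid v)=\iint\kappa(x^{-1}y)\kappa(z)\bigl(h(y)-h(z)\bigr)
\,d\lambda^{r(x)}(y)\,d\lambda^{r(x)}(z).
\]
Since $t$ is bounded below on $C^{-1}C$, Cauchy--Schwarz gives
$|(h\mid v)|\le M\|T^{1/2}h\|_2$, with $M$ independent of $x\in K$. Hence
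\[
\|(1-T)^nv\|_2\le M\|T^{1/2}(1-T)^n\|\le M(2n+1)^{-1/2}.
\]
Take $p=(1-T)^n\kappa$ with $n$ large.
\end{proof}

\end{document}
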